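\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\La}{\Lambda}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\TF}{\mathrm{2F}}

\title{Optimal tours through a random matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the edges of $K_n$ have independent uniform costs, how much more expensive is the cheapest Hamilton cycle than the cheapest $2$-factor? Frieze proved that the difference tends to zero. We determine its order, showing that it is $O(1/n)$ in probability and that this is best possible. We also show that with high probability an exactly optimal tour can be found in quasi-polynomial time. The proofs locate a uniformly random matching inside the optimal fractional $2$-factor, and perform rotations along the dual solution while keeping this matching unexposed.
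\end{abstract}

\section{Introduction}

The travelling salesman problem asks for a Hamilton cycle, or \emph{tour}, of minimum cost in a weighted complete graph. In its mean field model the edges of $K_n$ have independent costs, either uniform on $[0,1]$ or exponential with mean $1$. We write $\TSP$ for the minimum cost of a tour and $\TF$ for the minimum cost of a $2$-factor. The first is NP-hard to compute, while the second can be computed in polynomial time. Frieze~\cite{Fr} proved that $\TSP-\TF=o(1)$ with high probability (whp). W\"astlund~\cite{Wa} showed that both quantities converge to $2.0415\ldots$, confirming predictions from statistical physics~\cite{KM,MP}.

Much more is known about the asymmetric problem, where the role of the $2$-factor is played by an assignment. Karp~\cite{Ka} showed that the gap there is $o(1)$. After improvements including~\cite{DF}, Frieze and Sorkin~\cite{FS} proved that it is whp $O(\log^2n/n)$ and has mean $\Omega(1/n)$, and deduced an exact algorithm with running time $\exp(n^{1/2+o(1)})$. A preprint of Bell and Frieze~\cite{BF} states a quasi-polynomial bound. The results on the gap start from the fact that the optimal assignment is a uniformly random permutation, and the optimal $2$-factor has no such symmetry. Bell and Frieze~\cite[Section~8]{BF} point out that the bounds on $\TSP-\TF$ are weaker than their asymmetric counterparts, and raise the question of an efficient exact algorithm in the symmetric case.

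Here we settle the order of the symmetric gap. All three of the following theorems hold for both cost distributions.

\begin{thm}\label{thm:upper}
For any $\eps>0$ there is $K$ such that $\PP(\TSP-\TF\le K/n)\ge1-\eps$ for all large $n$.
\end{thm}

\begin{thm}\label{thm:lower}
There is $c>0$ such that $\PP(\TSP-\TF\ge 1/(2n))\ge c$ for all large $n$.
\end{thm}

In fact we determine both $\TSP$ and $\TF$ to within $n^{-3/2}(\log n)^{O(1)}$ in terms of the linear programming relaxation (Theorem~\ref{thm:main}). This is precise enough to identify the optimal tour. We count arithmetic operations on the costs as single steps.

\begin{thm}\label{thm:alg}
There is a randomised algorithm with running time $\exp((\log n)^{O(1)})$ that whp returns an optimal tour.
\end{thm}

We know of no earlier subexponential bound in the literature for this model. We do not obtain polynomial time, and that question remains open.

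Our starting point is the randomised form of P\'osa rotation~\cite{Po} due to Dragani\'c and Keevash~\cite{DK}. To make the union of a graph and a random $2$-factor Hamiltonian, they expose only a small part of the $2$-factor, prepare disjoint rotations, and then spend the randomness that has been conserved. In our setting both ingredients must be extracted from one optimisation problem. The rotations come from paths that are tight for a dual solution. The conserved randomness comes from edges that can be rewired without affecting the relevant dual solutions.

The conditional independence of reduced costs was used by Dyer, Frieze and McDiarmid~\cite{DFM}. For the assignment problem, changes of variables from tight edges to dual values appear in~\cite{BF} and in work of Mordant~\cite{Mo}. Our path-by-path exposure is modelled on Wilson's algorithm~\cite{Wi}, and our edge insertion arguments are in the spirit of Fenner and Frieze~\cite{FF}.

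\medskip

\emph{Notation.}
We fix $t=(\log n)^C$ for a large constant $C$, and put $h=t^{-0.51}\sqrt n$. We write $\La$ for a factor $(\log n)^{O(1)}$ whose exponent does not depend on $C$. It may change between occurrences, and we choose $C$ so that always $\La\le t^{0.001}$. Similarly, $K$ and $c$ denote positive constants. We assume that $n$ is large and ignore rounding.

\section{Random matchings}

This section contains the lemma that will produce a Hamilton cycle. Let $X$ be a set of even size between $n/\La$ and $2n$, whose elements we call \emph{stubs}. Let $\pi$ be a uniformly random perfect matching of $X$ with its edges in uniformly random order, and let $R_m$ consist of the first $m$ edges.

Given another perfect matching $M$, we regard $M\cup\pi$ as a union of cycles, allowing length two. We say that $M$ is \emph{$m$-alive} if each of these cycles contains an edge of $R_m$. The paths of $M\cup(\pi\sm R_m)$ define a matching $M^{(m)}$ on the stubs of $R_m$. A fixed and a random perfect matching of $2m$ points form a single cycle with probability
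\[p(m)=\prod_{i=2}^m\Big(1-\frac1{2i-1}\Big)=\Theta(m^{-1/2}).\]
We need the following result of Kim and Wormald~\cite{KW}.

\begin{thm}\label{thm:KW}
Fix $\eps>0$. Let $M,M'$ be perfect matchings of $2m$ points whose union has at most $m^{1-\eps}$ cycles. Then a uniformly random perfect matching forms a single cycle with each of them with probability $(1+o(1))p(m)^2$.
\end{thm}

The next two lemmas compare nearby and distant matchings.

\begin{lem}\label{lem:near}
(i) A given stub lies on a cycle of $M\cup\pi$ missing $R_m$ with probability at most $1/(2m)$. This also holds conditional on $M$ being $m'$-alive, for any $m'\ge m$.

(ii) If $M$ and $M'$ differ on $d\le m$ stubs, then the laws of $\pi$ conditional on $M$ or on $M'$ being $m$-alive are within total variation distance $d/m$.
\end{lem}

\begin{proof}
Suppose that $zz'\in\pi$ lies on a cycle missing $R_m$. For any of the $2m$ oriented edges $pp'$ of $R_m$, replace $zz',pp'$ by $zp,z'p'$, in the same places of the order. This merges two cycles. Given $z$ the operation is injective, as $z'p'$ is the first edge of $R_m$ met on leaving $z$ along $M$. This proves (i).

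For (ii), let $D$ be the set of stubs where $M,M'$ differ. The event that every cycle meets $R_m$ or $D$ is the same for $M$ and $M'$, and is preserved by the operation. Conditional on it, the two matchings are $m$-alive with equal probability, which is at least $1-d/(2m)$.
\end{proof}

\begin{lem}\label{lem:far}
Suppose that $M,M'$ differ on exactly $d$ stubs, where $n^{0.49}\le d\le n^{0.51}$, and let $n^{0.45}\le m\le d$. Then with probability at least $1-\exp(-n^{0.005})$ there are at most $m(8m/d+3n^{-0.01})$ cycles in $M^{(m)}\cup M'^{(m)}$.
\end{lem}

\begin{proof}
Let $D$ be as above and expose the set $Y$ of stubs of $R_m$. Call a stub of $Y$ exceptional if it lies in $D$ or its $M$-partner lies in $Y$. We expect $n^{0.02+o(1)}$ of these at most, and a union bound shows that there are at most $n^{0.1}$ except with probability $\exp(-\Omega(n^{0.1}))$. Suppress the common pairs of $M,M'$ that avoid $Y$. Then $\pi\sm R_m$ becomes a uniform matching on $(D\sm Y)\cup Y'$, where $Y'$ is the set of partners of the non-exceptional stubs of $Y$.

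Choose $q=n^{0.01}$ independent random starts in $Y$. From each we follow $M^{(m)}\cup M'^{(m)}$ for up to $q$ edges, revealing $\pi$ as needed. Each such edge is a walk. We abandon a start if a walk needs more than $n^{0.07}$ reveals. We also abandon it if it, or a newly revealed partner, is within distance two in $M\cup M'$ of an exceptional or previously met stub. There are $O(n^{0.1})$ forbidden stubs and $O(n^{0.08})$ reveals per start, so we abandon it with conditional probability at most $n^{-0.3}$. Its first reveal lands in $Y'$ with probability at most $4m/d$.

If neither happens, then every walk ends at a new stub of $Y$, reached from some $p\in D$. The next walk returns to $p$ and leaves along the other matching to an unmet stub. Hence the cycle does not close.

So all $q$ starts lie on cycles of length at most $q$ with probability at most $\delta^q$, where $\delta=4m/d+n^{-0.3}$. By Markov's inequality, except with probability $2^{-q}$ such cycles cover at most a $2\delta$ fraction of $Y$. There are at most $2m/q$ other cycles.
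\end{proof}

Put $m_1=t^{0.1}\sqrt n$ and $N=t^{0.7}/2$.

\begin{lem}\label{lem:finish}
Suppose that $M_0$ and $M_\es$ differ on at most $\La\sqrt n$ stubs. Let $D_1,\dots,D_N$ be disjoint unions of pairs of $M_\es$ with $h/3\le|D_i|\le2h$. Suppose each $D_i$ has a second perfect matching sharing no pair with $M_\es$. For $I\subseteq[N]$, obtain $M_I$ from $M_\es$ by using the second matching on each $D_i$ with $i\in I$. Then, conditional on $M_0$ being $m_1$-alive, whp some $M_I\cup\pi$ is a single cycle.
\end{lem}

\begin{proof}
Put $m_2=t^{-0.4}\sqrt n$ and $m_3=n^{0.45}$. Fix $\log_2n$ disjoint blocks in $[N]$ of size $t^{0.3}$. Call the other indices \emph{spare}, and likewise the pairs of $M_\es$ in their sets $D_i$. There are $\Omega(t^{0.19}\sqrt n)$ spare pairs.

We claim that for any given union of blocks $I$, whp there is a set $J$ of spare indices such that $M_{I\cup J}$ is $m_2$-alive. By Lemma~\ref{lem:near}(ii) we may condition instead on $M_I$ being $m_1$-alive. Then $M_I\cup(\pi\sm R_{m_1})$ is obtained by ordering and orienting the pairs of $M_I$ at random and cutting at $m_1-1$ random gaps. The edges of $R_{m_1}$ join the ends of these paths uniformly and independently. Each path misses the spare pairs with probability $O(t^{-0.09})$, and the expected number of cycles is $O(\log n)$. So whp there are at most $\log^2n$ cycles, and each contains a spare pair.

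Expose the cycles missing $R_{m_2}$. By Lemma~\ref{lem:near}(i), whp they contain at most a $(\log n)/m_2$ fraction of the spare pairs. Choose a random spare pair on each, and let $J$ index the sets $D_i$ containing the chosen pairs. By symmetry between spare pairs, with probability $1-O(h\log^3n/m_2)=1-o(1)$ each of these sets has only one exposed pair. Then switching on $J$ opens every exposed cycle into a path leading to unexposed stubs. On the unexposed stubs, $M_{I\cup J}$ induces a matching that differs from $M_I$ in at most $2h\log^2n=o(m_2)$ places. There $\pi$ is uniform subject to $M_I$ being $m_2$-alive, so Lemma~\ref{lem:near}(ii) proves the claim.

Now expose $\pi\sm R_{m_2}$. The edges of $R_{m_2}$ remain uniform, and by the claim whp we have $n/2$ matchings $M_{I\cup J}$ that are $m_2$-alive, with distinct $I$. Any two differ on $d\ge t^{-0.21}\sqrt n/3$ stubs. The failure probability in Lemma~\ref{lem:far} allows a union bound over all pairs of subsets of $[N]$ differing on a block and all $m\in[m_3,m_2]$. It also allows for our conditioning, which has probability $\Omega(n^{-1/2})$. So whp the conditional probability of any failure is at most $n^{-10}$.

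Each of our matchings gives a single cycle with probability $p(m_2)$. For two of them, expose the $m$th edge of $\pi$ for $m=m_2,\dots,m_3+1$. It closes a cycle exactly when it is a pair of one of the two induced matchings. By Lemma~\ref{lem:far} and Theorem~\ref{thm:KW}, both give single cycles with probability at most
\[ n^{-10}+(1+o(1))p(m_3)^2\prod_{m=m_3+1}^{m_2}\Big(1-\frac{2-8m/d-3n^{-0.01}}{2m-1}\Big)=(1+o(1))p(m_2)^2.\]
As $np(m_2)\to\infty$, Chebyshev's inequality completes the proof.
\end{proof}

\section{Exposing the dual solution}

It is convenient to multiply the costs by $n$ and allow parallel edges. Let $G$ be the loopless multigraph on $[n]$ in which the costs of the edges on each pair form an independent Poisson process of rate $1/n$ on $[0,\infty)$. The cheapest edges on the pairs give the exponential model.

Let $x$ minimise $c(x)=\sum c_ex_e$ subject to $0\le x_e\le1$ and $\sum_{e\ni i}x_e=2$ for all $i$. Almost surely $x$ is unique. Being an extreme point, it takes values in $\{0,\frac12,1\}$, and its half-edges form disjoint odd cycles (see~\cite{Ba}). We call these \emph{half-cycles}, and write $U$ for their vertex set. The $1$-edges form paths that pair up $U$, together with cycles that we call \emph{subtours}. In particular the number of half-cycles is even. Distances and closed neighbourhoods $N[\cdot]$ will always be measured along $1$-edges.

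A \emph{dual solution} is a vector $y\in\mathbb R^n$ such that every edge $e=ij$ has $c_e\ge y_i+y_j$ if $x_e<1$ and $c_e\le y_i+y_j$ if $x_e>0$. By duality, the existence of such a vector is equivalent to optimality of $x$. The dual solutions form a polytope. The \emph{slack} of $e$ is $s_e(y)=|c_e-y_i-y_j|$, and for any $2$-factor $F$ and dual solution $y$ we have
\begin{equation}\label{eq:slack}
c(F)-c(x)=\sum_{e:\,F_e\ne x_e}s_e(y).
\end{equation}

\begin{lem}\label{lem:tail}
For any $\alpha\in(0,1/10]$ there is $B$ such that the following holds with probability $1-O(n^{-30})$. Let $u,v\in\mathbb R^n$ satisfy $u_i+v_j\le c_e$ for all $0$-edges $e=ij$ and $u_i+v_j\ge0$ for all other edges, in both orientations. Put $k(A)=|\{i:u_i\ge A\}|$. Then at most $k(A)$ vertices have $v_i\le-A$. Moreover, if $\alpha n$ vertices have $v_i\ge-A$, then $k(A+B)<\alpha n$ and $k(A+B+z)\le Kne^{-c\sqrt z}$ for all $z\ge0$.
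\end{lem}

\begin{proof}
In the support of $x$ every set has at least as many neighbours as vertices, which gives the first assertion. For large $B$, by a union bound any two sets of size $\alpha n$ are joined by more than $3n$ edges of cost less than $B$. One of these is a $0$-edge, which gives the second.

Next, with the required probability every set of size $s\le n/10$ has $5s$ neighbours along edges of cost at most $B_s=100\log(en/s)$, as $\binom ns\binom n{5s}e^{-0.4sB_s}\le n^{-34}$. At least $2s$ of them are reached by $0$-edges. Thus $k(A')\ge s$ implies $k(A'-B_s)\ge2s$. Iterating, $k(A'-K\log^2(en/s))>n/10$, which gives the third assertion.
\end{proof}

Any dual solution $y$ is non-negative on at least half of the vertices, since in the support of $x$ negative vertices have only positive neighbours. Taking $u=v=y$, we see that with probability $1-O(n^{-30})$ every dual solution has $|\{i:|y_i|\ge A\}|\le Kne^{-c\sqrt A}$ for all $A$. We then call $G$ \emph{tame}. In that case $\sum|y_i|\le Kn$ and $\max|y_i|\le\mu:=K\log^2n$.

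\medskip

\emph{Probes.}
At any time we will have a set $W$ of \emph{pinned} vertices, on which the values of $y$ are fixed. We write $Q$ for the set of dual solutions with these values. Initially $W=U$, where all dual solutions agree. The \emph{probe} $a^+$ or $a^-$ replaces $Q$ by the face on which $y_a$ is largest or smallest. If $a\in W$ this does nothing. Otherwise there is a path $a=a_1,\dots,a_\ell$ of unpinned vertices, together with a last edge leaving $a_\ell$, with the following properties.
\begin{enumerate}
\item[(P1)] The vertices have alternating signs, starting with that of the probe. Each $+$ vertex is left along a $0$-edge and each $-$ vertex along a $1$-edge.
\item[(P2)] The last edge ends in $W$, or at an earlier $a_i$ with the same sign as $a_\ell$.
\item[(P3)] Some $y\in Q$ gives all $\ell$ edges slack zero.
\end{enumerate}
To see this, take an extremal $y$ and consider the signed vertices reachable by walks of zero slack obeying (P1). One of them is pinned or occurs with both signs, as otherwise we could move them all in the direction of their signs. In the second case, reversing one walk gives a walk back to $a$ with the opposite sign. Take a shortest walk to a pinned vertex or to $a$ with the opposite sign, and stop at its first pinned or repeated vertex.

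Conversely, given such a path, add its constraints, with weight $\frac12$ on its odd cycle if there is one. This shows that $y_a$ is extremal exactly when all its edges have slack zero. So the probe pins the vertices of the path and imposes nothing else. Different edge sets express the extremum by different linear forms in the costs, so almost surely the path is unique up to the direction round its odd cycle. We choose this direction by a fair coin. Statements about all sequences of probes include all outcomes of these coins, so $j$ probes give at most $(4n)^j$ possibilities.

We call the $0$-edges of a path its \emph{steps}, and say that a step \emph{lands} at its later end. Adding a step to a $2$-factor with a loose end and deleting the following $1$-edge moves the loose end. This is our rotation, and it may split or merge cycles. By the converse above, a path is unchanged if we omit earlier probes without changing the pinned value at its end.

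A \emph{record} $\omega$ lists the support and values of $x$, the probes and their paths, but no costs. Its edges are those of the support and the paths. We call the half-edges and path edges \emph{tight}. They form a graph on $W$ in which each component has a unique cycle, which is odd. Up to the coins, a record obeying (P1) and (P2) occurs if and only if $G$ contains its edges and some $y$ satisfies
\begin{equation}\label{eq:record}
c_e=y_i+y_j\ \text{ on tight edges},\qquad c_e\le y_i+y_j\ \text{ on other $1$-edges},\qquad c_e\ge y_i+y_j\ \text{ elsewhere}.
\end{equation}
We write $\PP(\omega)$ for its probability when its probes are prescribed. An \emph{experiment} is a rule that chooses each probe, perhaps at random, from the record so far. If it chooses the probes of $\omega$ with probability $\beta(\omega)$, then $\sum_\omega\beta(\omega)\PP(\omega)=1$. We never use more than $t^{100}$ probes.

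\medskip

\emph{Lifting.}
We want to compare records using \eqref{eq:record}. The obstacle is that costs must be non-negative, so we first make some dual values positive. Let $y\in Q$, and let $\eta\in[0,3\mu]^n$ be supported on a set $Y$ of size $r\le\sqrt n$. To \emph{lift} by $\eta$, add $\eta_i+\eta_j$ to the cost of each edge $ij$, and fill the vacated interval $[0,\eta_i+\eta_j]$ with new Poisson edges. For fixed $\eta$ this preserves the law of $G$. The lift \emph{succeeds} if the new edges satisfy \eqref{eq:record} for $y+\eta$, in which case the record is unchanged.

If $G$ is tame and $\min(\eta_i,y_i+\eta_i)\le K$ on $Y$, then the expected number of violations is at most $\frac rn\sum_j(K+|y_j|)+6\mu r^2/n=O(r)$. So the lift succeeds with probability $e^{-O(r)}$.

The \emph{standard lift} of $Y$ takes $\eta_i$ uniform on the unit interval starting at $\max(2-y_i,0)$. It makes $y\ge2$ on $Y$. The density of $\eta$ is at most $1$ and is supported on $[0,\mu+3]^Y$, so the output has density at most $(\mu+3)^r$ relative to $G$. Thus a standard lift costs a factor $\La^r$ in any comparison of probabilities.

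\begin{lem}\label{lem:positive}
Consider $q$ pinned vertices determined by the record, and let $r\le\min(q/\La,\sqrt n)$. The probability that $G$ is tame and fewer than $r$ of them have $y\ge0$ is at most $2^{-r}$.
\end{lem}

\begin{proof}
Lift $r$ of the negative vertices. There are at least $\binom{q-r}r$ choices, and afterwards at most $\binom{2r}r$ ways to identify the lifted set.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\omega,\omega'$ be records with the same pinned set $W$, possibly for different probes. Suppose $\omega'$ is obtained by replacing at most $r\le t^{100}$ edges of $\omega$ by equally many others. The other edges remain tight or non-tight, although tight edges may change their $x$-values. Then
\[\PP(\omega,\ G\text{ tame})\le\La^r\,\PP(\omega').\]
Suppose also that we specify $r_1$ non-tight $1$-edges of $\omega$ and $r_0$ pairs, all inside $W$, with $r_0+r_1\le r$. If we require these $1$-edges, and some distinct non-tight $0$-edges on these pairs, to have slack vector in a set $\mathcal B$, then the bound may be multiplied by $n^{-r_0}\operatorname{vol}(\mathcal B)$.
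\end{lem}

\begin{proof}
Lift the set $Y$ of ends of all the edges and pairs mentioned. This preserves slacks inside $W$. At a cost of $\La^r$, we may therefore replace tameness by the event that \eqref{eq:record} has a solution with $2\le y\le\mu+3$ on $Y$. Given everything else, the specified $1$-edges have slacks uniform on intervals of length at least $4$. The slacks of the non-tight $0$-edges on each specified pair form a Poisson process of rate $1/n$. This gives the extra factor.

Now apply the Mecke formula~\cite{LP} to the $e(\omega)$ edges of the record, and change variables from the costs of the tight edges to $y_W$. The remaining probability is
\[\kappa(\omega)\,n^{-e(\omega)}\int\mathbf 1[y_i+y_j\ge0\text{ on tight edges}]\;\Phi\;dy_W\,dc.\]
Here $c$ lists the costs of the non-tight $1$-edges, and $\Phi$ is the probability that $y_W$ extends to a solution as above when an independent copy of $G$ supplies the other edges. The factor $\kappa(\omega)$ accounts for the Jacobian, which is $2$ per tight component, for the coins, and for symmetries between parallel edges. It changes by a factor $2^{O(r)}$ in passing to $\omega'$.

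The tight edges do not enter $\Phi$, and the new ones satisfy the indicator. A removed non-tight $1$-edge has cost at most $2\mu+6$, and removing it does not decrease $\Phi$. A new one may have any cost in $[0,1]$ without affecting $\Phi$. The lemma follows.
\end{proof}

\section{Some applications of switching}

We now deduce that probes behave like random walks, up to factors of $\La$. We list the pinned vertices in order of pinning, beginning with $U$. Switchings that alter only $0$-edges preserve $x$. Bounds proved in this way hold conditional on $x$, and then the probes may depend on $x$.

\begin{lem}\label{lem:birthday}
Prescribe a sequence of probes and consider $j$ consecutive ones. Let $w,\ell\ge10(j+q)$. The probability that $G$ is tame and these probes pin at least $\ell$ vertices beyond the first $w$ in the list is at most $(\La n(j+q)/(w\ell))^q$.
\end{lem}

\begin{proof}
Choose $q$ of the at least $\ell/3$ non-final steps leaving these vertices. Redirect each to one of the first $w$ vertices that was pinned earlier or has sign $+$; there are at least $w/3$ such vertices. If the step landed at $z$, let the rest of the path belong to a new probe $z^-$. We obtain records for at most $\binom{j+q}qn^q$ sequences of probes, and given the sequence the operation is injective. Now apply Lemma~\ref{lem:compare}.
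\end{proof}

Taking $q=j\log^2n$ and a union bound, we see that with probability $1-O(n^{-30})$
\begin{equation}\label{eq:size}
\text{every sequence of $j\le t^{60}$ probes has $|W\sm U|\le\La\sqrt{nj}$.}
\end{equation}

A \emph{defect} is a half-cycle, or a subtour of length at most $\sqrt n$. It is \emph{small} if its length is at most $\sqrt n/t$. Let $Z$ be the set of vertices on defects. We call $x$ \emph{regular} if it satisfies the conclusions of the next lemma.

\begin{lem}\label{lem:regular}
With probability $1-O(\log^{-10}n)$ the following hold.
\begin{enumerate}
\item[(i)] There are at most $\La$ subtours and half-cycles, and $|Z|\le\La\sqrt n$.
\item[(ii)] No path of one or two $1$-edges joins a small half-cycle to $U$.
\item[(iii)] No two vertices joined by one or two half-edges both begin paths of at most $n^{0.1}$ $1$-edges to $U$.
\end{enumerate}
\end{lem}

\begin{proof}
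We use Lemma~\ref{lem:compare} throughout. Let $k$ count half-cycles. Given three of them, delete a random edge of each and join the three paths into one half-cycle. A half-cycle of length $\ell$ arises with total weight $O(\sum\ell/(\ell_1\ell_2\ell_3))=O(\log^2n)$, summing over $\ell_1+\ell_2+\ell_3=\ell$. Thus $\EE[\binom k3;G\text{ tame}]\le\La\,\EE k$, which gives $\EE k\le\La$. Merging pairs gives the same bound for subtours, and we apply Markov's inequality.

Given a half-cycle $p_1\dots p_\ell$ with $\ell\ge5$, replace $p_3p_4$ by $p_3p_1$. Regard $p_1p_2p_3$ as a half-cycle and $p_4\dots p_\ell p_1$ as the path of a probe $p_4^-$. Given $p_4$ this is at most two-to-one. By \eqref{eq:size}, all half-cycles therefore have length at most $\La\sqrt n$, except with probability $O(n^{-28})$. This proves (i).

For (ii), let $ba$ be the first edge of such a path. Choose any of $n/2$ other $1$-edges $dd'$, and replace $ba,dd'$ by $bd,ad'$. To reverse this we choose $b$ on a small half-cycle and $a\in N[U]$, in at most $\La n/t$ ways. So (ii) fails, while (i) holds, with probability at most $\La/t$. For (iii) we switch the first edge of each path in the same way. This gives the bound $\La|U|n^{0.1}/n$ if the two paths coincide, and $\La|U|^3n^{0.2}/n^2$ otherwise.
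\end{proof}

We call $G$ \emph{good} if it is tame, \eqref{eq:size} holds and $x$ is regular.

\begin{lem}\label{lem:landing}
Prescribe $j$ probes, let $j+q\le t^{60}$, and put $w=\La\sqrt{n(j+q)}$. As the paths are read in order, suppose that $q$ steps are selected, each just before its landing vertex is read, together with target sets $Z_1,\dots,Z_q$. These choices depend only on $x$ and on what has been read. Suppose that $|Z_i|\le\rho_ip_i$, where $p_i$ is the number of vertices listed so far and $\rho_i$ is fixed. Then the probability that $G$ is good and all $q$ steps land in their targets is at most $\prod_i(\La\rho_iw/n)$.
\end{lem}

\begin{proof}
Append $q$ probes of sign $-$, each starting outside the current $N[W]$. There are at least $(n/2)^q$ choices. Redirect the $i$th selected step to the start of the $i$th appended path, and follow that path until its last step. Redirect this last step to one of the first $p_i$ vertices that has sign $+$ or was pinned before the selected path. There are at least $p_i/2$ choices.

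Suppose the selected step landed at $z_i$, and the last step at $z_i'$. Put the probe $z_i^-$ directly after the new path, so that it takes over the remainder of the old one. Put the probes $(z_i')^-$ at the very end, in order. Each of these does nothing or pins one vertex by a $1$-edge.

This is a valid record with the same pinned set, from which the original record and all our choices can be recovered. It can be produced by an experiment that chooses $z_i$ uniformly in $Z_i$ and $z'_i$ uniformly in the current $N[W]$. This has probability at least $\prod(3w|Z_i|)^{-1}$, so Lemma~\ref{lem:compare} gives the bound.
\end{proof}

A \emph{random probe} is $a^-$ for a uniformly random vertex $a$. If it pins at most $\ell$ vertices, then its start or one of its first $\ell$ steps lands within distance one of the vertices listed so far. Apply Lemma~\ref{lem:landing} with $\rho_i=3$, $q=j/4$ and $\ell=\sqrt{n/j}/\La$. For $j\ge t$ we find that
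\begin{equation}\label{eq:large}
\text{after at most $j$ prescribed probes, $j$ random probes pin at least $\sqrt{nj}/\La$ vertices,}
\end{equation}
unless $G$ is not good or an event of probability $e^{-j}$ occurs.

We now make $t$ random probes. We call the resulting pinned set $W_0$ the \emph{reservoir}, and write $Q_0$ for its face. Let $u_i$ and $v_i$ be the maximum and minimum of $y_i$ on $Q_0$. A later path that ends in $W_0$ is the same as if its probe were made directly after the reservoir, and it pins its start $a$ at $u_a$ or $v_a$. For good $G$ and at most $t$ further probes, the preceding lemmas give the following.
\begin{enumerate}
\item[(R1)] Except with probability $n^{-\omega(1)}$, we have $\sqrt{nt}/\La\le|W_0|\le\La\sqrt{nt}$, and each further probe pins at most $L:=\La\sqrt{n/t}$ vertices.
\item[(R2)] Some start or step of the reservoir lands in a given set of size $\zeta$ with probability at most $\La\zeta\sqrt{t/n}$. For this we sum Lemma~\ref{lem:landing} over the positions $p$ in the list, with $\rho=\zeta/p$.
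\item[(R3)] Subject to (R1), a given later step lands in a previously determined set of size $\zeta$ with probability at most $\La\zeta/n$. These bounds multiply over up to $t$ steps.
\end{enumerate}

Next we find the edges that will carry the conserved randomness. We call an edge $ij$ \emph{frozen} if its cost is less than $2$, its ends are outside $U$, and $v_i,v_j\ge1$. Such an edge is a $1$-edge with positive slack throughout $Q_0$.

\begin{lem}\label{lem:frozen}
There is $s\le\La$ such that whp every path of $1$-edges on $s$ vertices contains a frozen edge.
\end{lem}

\begin{proof}
Let $s=4q$, where $q\le\La$ is chosen below. Fix regular $x$ and one of the at most $2n$ such paths. Divide it into $q$ pieces $a'abb'$, and probe $a'^+$ and $b'^+$ for each piece. Call a piece \emph{fine} if these two probes have paths ending in $W_0$ and $a,b$ remain unpinned.

By Lemma~\ref{lem:landing}, summed as in (R2), except with probability $n^{-10}$ at most $200$ steps or random starts land within distance one of our path. By (R3), more than $q/10$ of the new paths end outside $W_0$ with probability at most $4^q(\La q/t)^{q/10}$. So we may assume that $q/2$ pieces are fine.

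In a fine piece $y_{a'}=u_{a'}$ and $y_{b'}=u_{b'}$. Hence $ab$ is frozen if
\[c_{a'a}\ge y_{a'}+1,\qquad c_{bb'}\ge y_{b'}+1,\qquad c_{ab}<2.\]
Suppose no fine piece satisfies this test. Choose $r=\log^2n$ fine pieces and lift their vertices. Replace the three costs in each by values in $y_{a'}+[1,2]$, $y_{b'}+[1,2]$ and $[0,1]$. The record is unchanged, and the chosen pieces are now exactly the fine pieces passing the test. The old costs were $O(\mu)$, so the probability in question is at most $\La^r/\binom{q/2}r$, where this $\La$ does not depend on $q$. We choose $q$ to make this at most $2^{-r}$.
\end{proof}

A path is \emph{clean for} a set $Y$ if each of its $-$ vertices is at distance more than $2s$ from $Y\cup Z$ and from all earlier vertices of the path. A \emph{zone} is the set of vertices of one sign in a subpath on at least $h/3$ vertices. An \emph{ear} from $A\subseteq W$ to $B\subseteq W$ consists of a $0$-edge from $A$ to some $a\notin W$, together with the path of $a^-$. We require that the path has at most $h$ vertices, is clean for $W$ and ends with a step to $B$. We also require that after the probe the first edge has slack at most $T:=t^{21}/\sqrt n$.

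\begin{lem}\label{lem:ear}
Whp, after any sequence of at most $2t$ probes there is an ear from any zone to any other.
\end{lem}

\begin{proof}
There are $n^{O(t)}$ choices for the probes and the positions of the zones $A,B$. So it suffices to show for one choice that good $G$ fails with probability $O(2^{-r})$, where $r=t^2$.

Make $j=t^{20}$ further random probes, and let $w=\La\sqrt{nj}$ bound the number of pinned vertices. All but $j/10$ of them pin at most $\ell=10w/j<h$ vertices. Call a path \emph{usable} if it has at most $\ell$ vertices, has a step, and is clean for the original set $W$. For the last $j/2$ probes, \eqref{eq:large} lets us apply Lemma~\ref{lem:landing} to cleanliness with $\rho_i=\La\sqrt{t/j}$. Thus any $r$ of these probes all have an offending step among their first $\ell$ with probability at most $(\La\sqrt{t/j})^r$. By Markov's inequality for the number of such $r$-sets, fewer than $j/10$ do so, except with probability $2^{-r}$. Each start offends with probability $n^{-1/2+o(1)}$. So we may assume that $j/4$ paths are usable.

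Suppose that fewer than $q=t^3$ usable paths end with a step to $B$. Choose $q$ others and redirect their last steps to $B$, following each by a probe at the old landing vertex. The result can be produced by an experiment that, after each usable path ending with a step to $B$, tosses a coin to decide whether to probe a random vertex within distance one of the pinned set. By Lemma~\ref{lem:compare} our supposition has probability at most $(\La qw/(j|B|))^q\le2^{-r}$.

By Lemma~\ref{lem:positive}, we may now assume that $r$ usable paths end with a step to $B$ and have $y\ge0$ at their starts. We may also assume that $h/\La$ vertices of $A$ have $y\ge0$. A given $r$-set is among the random starts with probability at most $(j/n)^r$. So except with probability $O(2^{-r})$, good $G$ has at least $\frac12(n/j)^r$ sets of $r$ starts whose paths have these properties, are disjoint, and have slack zero for a common $y\in Q$.

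Suppose that such $G$ has no ear. Choose one of these sets, and insert an edge of slack at most $T$ from each start to a non-negative vertex of $A$. This preserves the original record, and the possible insertions have total intensity at least $(hT/(\La j))^r$. The new graph has $r$ ears that are disjoint outside $W$. Every one of its ears uses an inserted edge, since otherwise it would be an ear in $G$. Such an edge must be the first or last of the ear. So any $r$ disjoint ears determine the inserted edges up to $2^r$ choices. By the Mecke formula the failure probability is at most $(2\La j/(hT))^r\le2^{-r}$.
\end{proof}

\section{Rotating to a Hamilton cycle}

In this section we show that the optimal tour pays separately for each small defect, and pays almost nothing else.

An \emph{exit} of a subtour is one of its edges $bb'$, and its probes are $b^+,b'^+$. An \emph{exit} of a half-cycle is an edge $ba$ with only $b$ on the cycle. Its probe is $a^-$ for a $0$-edge and $a^+$ for a $1$-edge. By (P1) and (P2), an exit never lies on the paths of its own probes. We call it \emph{free} if its probes start outside $W_0$. For a defect $S$, let $\gamma(S)$ be the minimum of $\max_{y\in Q_0}s_e(y)$ over its free exits $e$.

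Let $\gamma_1$ be the sum of $\gamma(S)$ over the small half-cycles and the subtours of length two. Let $\gamma_2$ be the sum over the other small subtours. Put $\Delta=t^{23}/\sqrt n$.

\begin{thm}\label{thm:main}
For exponential costs, whp $\gamma_1+\gamma_2\le\La$ and
\[0\le n\,\TF-c(x)-\gamma_1\le\Delta,\qquad 0\le n\,\TSP-c(x)-\gamma_1-\gamma_2\le\Delta.\]
\end{thm}

Here $n\,\TF$ is the least cost of a $2$-factor of $G$ with no cycle of length two. We will construct the tour in three phases.
\begin{enumerate}
\item We open defects at cheap exits and rotate the loose ends along the paths of their probes. The reservoir stops these paths before they interfere with each other.
\item We join the loose ends by ears, and prepare $N$ disjoint alternating cycles that can be switched cheaply.
\item We expose the frozen edges and use Lemma~\ref{lem:finish} to choose which cycles to switch.
\end{enumerate}
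Each switch alters about $h$ edges, so we cannot keep track of individual cycles as we go. The point is that the first two phases need only a small part of the frozen matching. We begin by finding cheap exits.

\begin{lem}\label{lem:exit}
Let $x$ be regular, let $S$ be a subtour of length $\ell\le\sqrt n$, and let $\alpha,g>0$ and $\eta\ge0$. Consider the event that $G$ is good, $\gamma(S)>g$, and at least $\alpha\ell n$ pairs $(b,a)\in V(S)\times[n]$ have $v_a+v_b\ge-\eta$. Given $x$, its probability is at most
\[\frac{4e^\eta}{\alpha\ell g}+\frac\La{\alpha\sqrt t}.\]
For $\eta=0$ the same holds for half-cycles, even if only $0$-edges are allowed as exits.
\end{lem}

\begin{proof}
Call $(b,a)$ \emph{suitable} if $N[b]$ avoids $W_0$, the vertex $a$ is outside $S$, and the probes $b^-,a^-$ have paths that end in $W_0$ with no step landing in $S$. By (R1)--(R3), a random pair is unsuitable with probability at most $\La/\sqrt t$. So by Markov's inequality we may assume that half of our pairs are suitable.

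Choose one, and add $\eta$ to the costs of all edges at $b$. This has density at most $e^\eta$ and does not affect $\gamma(S)$. Then insert an edge $ba$ with cost in $v_a+v_b+\eta+[0,g]$. The total intensity is at least $\alpha\ell g/2$, and $x$ and the reservoir are unchanged.

The new edge and the two paths form an alternating path with its ends in $W_0$. Its total slack is constant on the new $Q_0$, and is at most $g$. It contains a free exit of $S$, so now $\gamma(S)\le g$. Any $0$-edge at $S$ whose deletion preserves the reservoir and restores $\gamma(S)>g$ must lie on this path, which has only two such edges. Hence the operation is at most two-to-one, and the Mecke formula gives the bound.

For a half-cycle we need only $a\notin W_0$. The inserted edge is itself an exit, and the path of $a^-$ bounds its slack by $g$. That path has at most one edge at $S$.
\end{proof}

By Lemma~\ref{lem:frozen}, whp $v\ge1$ on a $1/\La$ fraction of all vertices, and on a $1/\La$ fraction of each subtour of length at least $s$. Also $y\ge0$ on at least half of each half-cycle. Shorter subtours whp avoid $W_0$ by (R2), and then have $\gamma\le2\mu$. So Lemma~\ref{lem:exit} shows that whp
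\begin{equation}\label{eq:gamma}
\gamma(S)\le\La/|S|\quad\text{for every defect }S,
\end{equation}
where for half-cycles a $0$-edge achieves this bound. Fix $\Gamma(S)=\La/|S|$ exceeding this bound times the bound on the number of defects.

Consider a list of free exits of distinct defects, using only $0$-edges for half-cycles that are not small. Make their probes in order after the reservoir. We call the list \emph{admissible} if each exit then has slack at most $\Gamma(S)$, where $S$ is its defect. We call a path \emph{proper} if it has between $h$ and $L$ vertices, ends in $W_0\sm U$, and is clean for the earlier paths outside the reservoir.

\begin{lem}\label{lem:proper}
Whp every probe of every admissible list has a proper path. Also, whp every non-free exit of a small defect $S$ is a $0$-edge with slack more than $2\Gamma(S)$.
\end{lem}

\begin{proof}
Consider the first exit in an admissible list for which the conclusion fails. Keep it, the at most two exits on whose paths its probes end or start, and one exit witnessing any failure of cleanliness. The earlier paths all end in $W_0$, so this sublist has the same paths and slacks. Its exits are non-tight. Thus it suffices to consider lists of at most four non-tight exits.

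Fix regular $x$. A defect $S$ has at most $|S|$ exits that are $1$-edges, and at most $|S|n$ pairs that could carry a $0$-edge exit. Apply Lemma~\ref{lem:compare} with $\omega'=\omega$. The slack condition contributes $\La\Gamma(S)$ or $\La\Gamma(S)/n$ respectively. So the expected number of failing lists is at most $\La$ times the largest failure probability for a prescribed list whose $-$ starts are uniformly random.

The $+$ starts lie in $N[Z]$ and are distinct by Lemma~\ref{lem:regular}(ii), so earlier proper paths do not pin them. By (R1), the first improper path therefore has a random start or a step landing within distance $2s$ of $Z$ or of the new paths, or else has its start or one of its first $h$ steps landing in $N[W_0]$. By (R3) this has probability at most $\La L/\sqrt n+\La h\sqrt{t/n}\le\La t^{-0.01}$. This proves the first assertion.

By (R2), whp no start or step of the reservoir lands within distance two of a small defect. With Lemma~\ref{lem:regular}(ii), this shows that its non-free exits are non-tight $0$-edges inside $W_0$. By Lemma~\ref{lem:compare}, the expected number of these with slack at most $2\Gamma(S)$ is at most $\La\sqrt{t/n}$.
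\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume that $G$ is good and that \eqref{eq:gamma} and the conclusions of Lemmas~\ref{lem:frozen}, \ref{lem:ear} and~\ref{lem:proper} hold. Then $\gamma_1+\gamma_2\le\La$.

\medskip

\emph{The lower bounds.}

\medskip

Let $S_1,\dots,S_k$ be small defects in order of increasing length. Let $F$ be a $2$-factor containing none of the subtours among them. Then $F$ differs from $x$ on an exit of each $S_i$. For a half-cycle this is because $x$ has odd weight on the edges leaving it.

Given any list of exits of $S_1,\dots,S_k$, make their probes in order. Let its \emph{value} be the sum of their slacks, halved for non-free exits. Only a non-free exit can be listed twice, so by \eqref{eq:slack} the list of $F$ has value at most $c(F)-c(x)$.

Consider a list of minimum value. We could replace its exits from the $i$th onwards by those defining $\gamma$, so its $i$th term is at most $\sum_{j\ge i}\gamma(S_j)\le\Gamma(S_i)$. By Lemma~\ref{lem:proper} the list is admissible and its paths end in $W_0$. Each exit then has its maximum slack over $Q_0$. We conclude that
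\begin{equation}\label{eq:value}
\text{every list of exits of $S_1,\dots,S_k$ has value at least }\textstyle\sum_i\gamma(S_i).
\end{equation}
This proves both lower bounds.

\medskip

\emph{Phase 1: opening the defects.}

\medskip

Let $\mathcal S$ be any family of defects containing all half-cycles. Choose an exit defining $\gamma$ for each small member, and an exit as in \eqref{eq:gamma} for each other member. This list is admissible, so its paths are proper. There are at most $\La$ of them, and their number is even.

Starting from $x$, flip each exit between $0$ and $1$. On a half-cycle with exit $ba$, round both half-edges at $b$ so as to restore its degree, and round the others alternately. The degrees are now wrong exactly at the starts of the paths. By flipping an initial part of each path, we can move its discrepancy to any of its $+$ vertices, which then has degree one.

\medskip

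\emph{Phase 2: joining the ends and preparing switches.}

\medskip

Try $2N$ random probes in turn, keeping each one only if its path is proper. Suppose one is rejected. Then it is improper when made directly after the reservoir, or it fails when made after just one admissible exit or one other random probe. In the latter case it comes within distance $2s$ of those paths, or (R1) fails. As in Lemma~\ref{lem:proper}, the expected number of such probes is at most $2N(\La t^{-0.01}+\La N/t)=o(N)$. So whp we can keep $N$ of them, whatever $\mathcal S$ is.

Now apply Lemma~\ref{lem:ear} repeatedly, adding the probe of each ear to the sequence. Pair up the paths from Phase 1, and join each pair by an ear between $+$ vertices among their first $h$ vertices. Flipping these ears and the initial parts leading to them gives a $2$-factor $F_\es$.

For each of the $N$ kept paths, divide its first $h$ vertices into thirds. Take an ear from a $+$ vertex in the last third to a $-$ vertex in the first. This closes an alternating cycle on between $h/3$ and $2h$ vertices. For $I\subseteq[N]$, let $F_I$ be obtained from $F_\es$ by flipping the cycles indexed by $I$. Only the exits and the first edges of ears have positive slack, so by \eqref{eq:slack} and \eqref{eq:gamma},
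\begin{equation}\label{eq:cost}
c(F_I)-c(x)\le\sum_{S\in\mathcal S\text{ small}}\gamma(S)+\La t/\sqrt n+tT\le\sum_{S\in\mathcal S\text{ small}}\gamma(S)+\Delta.
\end{equation}

Deleting the frozen edges divides the graph of $1$-edges into components, which we call \emph{segments}. Each has fewer than $s$ vertices. By cleanliness, each $1$-edge flipped on a path or ear lies in a segment that avoids $Z$ and contains no other altered vertex. This segment has a frozen edge at each end.

We claim that every cycle of $F_I$ is either a subtour outside $\mathcal S$, or has length at least three and contains a frozen edge outside $\mathcal S$. If it contains a $0$-edge, this follows from the previous paragraph and cleanliness. Otherwise, if it contains a half-edge, then by Lemma~\ref{lem:regular}(iii) it contains a path of more than $n^{0.1}$ $1$-edges between vertices of $U$. The remaining cycles are unopened subtours.

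Taking $\mathcal S$ to consist of the half-cycles and the subtours of length two now proves the upper bound on $\TF$.

\medskip

\emph{Phase 3: exposing the frozen edges.}

\medskip

Cut each frozen edge into two stubs. Condition on the set $X$ of stubs, all other edges of $G$, and the probes of the reservoir. The constraints of the frozen edges are strict throughout $Q_0$, so by convexity deleting them does not change $Q_0$. Any other edges of cost less than $2$ on the same stubs also have strict constraints on $Q_0$. Thus rewiring preserves the rest of $x$, the paths of the reservoir, $Q_0$ and $X$.

It follows that the frozen edges form a uniform perfect matching $\pi$ of $X$ conditioned to create no loop, with independent costs. Each vertex has at most two stubs, so the condition has probability at least $1/3$. We may therefore ignore it when bounding failure probabilities. Order $\pi$ at random, and note that $n/\La\le|X|\le2n$.

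Joining the segments by an arbitrary pairing of $U$ defines a matching $M_0$ on $X$. Expose the cycles of $M_0\cup\pi$ that miss $R_{m_1}$, with their costs. By Lemma~\ref{lem:near}(i), whp none passes through $U$ and together they have at most $\sqrt n$ vertices. Let $\mathcal S$ consist of these subtours, the subtours with no frozen edge, and the half-cycles.

Each $F_I$ contains all unexposed frozen edges, and has one on each of its cycles. So it defines a matching $M_I$ on the unexposed stubs, and it is a tour exactly when $M_I\cup\pi$ is a single cycle. The matchings $M_0$ and $M_\es$ differ only at segments with an altered vertex, so on at most $\La\sqrt n$ stubs. The $i$th alternating cycle changes the partner of every stub in the set $D_i$ of ends of its segments, and changes nothing else. So the $M_I$ satisfy the hypotheses of Lemma~\ref{lem:finish}.

We have shown that whp there is a family of modifications with these properties that satisfies \eqref{eq:cost}. Whether a family has these properties depends only on what has been exposed. We can therefore choose one using only the exposed information. The rest of $\pi$ is then uniform subject to $M_0$ being $m_1$-alive, and Lemma~\ref{lem:finish} shows that whp some $F_I$ is a tour.
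\end{proof}

We can now dispose of the uniform distribution. If scaled costs above $t$ are hidden, the squared Hellinger distance between a uniform and an exponential cost is $O(t^3/n^3)$. So the two models can be coupled to agree whp on all scaled costs up to $t$. By \eqref{eq:slack} and tameness, in either model a $2$-factor using a more expensive edge costs at least $c(x)+t-2\mu$. By Theorem~\ref{thm:main}, whp the two models therefore have the same optimal tour and optimal $2$-factor, at the same costs.

\section{The order of the gap}

By Theorem~\ref{thm:main}, whp $n(\TSP-\TF)=\gamma_2+o(1)$. To bound $\gamma_2$ we must remove the factors of $\La$ from our estimates for very short subtours.

\begin{lem}\label{lem:uv}
There are constants $\alpha,A_0>0$ such that with probability $1-O(\log^{-10}n)$, at least $\alpha n$ vertices have $v_i\ge-A_0$, and for all $A$ at most $Kne^{-c\sqrt A}$ have $u_i\ge A$.
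\end{lem}

\begin{proof}
Lemma~\ref{lem:tail} applies to $u,v$, so it suffices to prove the first assertion. Take $\alpha$ small, and let $A_0\ge B(\alpha)$ be a power of two. Suppose that $G$ is good and the assertion fails. Let $A\in[A_0,\mu]$ be the largest power of two such that fewer than $\alpha n$ vertices have $v_i\ge-A$. By Lemma~\ref{lem:tail}, all but $\alpha n$ have $v_i\ge-3A$.

Make $q=\log^2n$ random probes. By (R3), except with probability $\La/t$ their starts $a$ are distinct and are pinned at $v_a$. By Chernoff bounds we may then assume that at least $q/2$ starts have $y\in[-3A,-A)$ and at most $2\alpha q$ have $y\ge-A$.

For fixed $A$ we bound the probability of this event by lifting $r=\alpha q$ starts of the first kind to uniform values in $[-A,0]$. Each $\eta_i$ has density at most $1/A$ on $[0,3A]$, so the lift costs a factor $K^r$, with $K$ independent of $\alpha$ and $A$. The probability is at most $K^r\binom{3r}r/\binom{q/2}r\le2^{-r}$ for small $\alpha$. A union bound over $A$ completes the proof.
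\end{proof}

\begin{lem}\label{lem:short}
Let $\ell\le t$, and count subtours of length $\ell$ that avoid $W_0$, on the event that $G$ is good. Their expected number is at most $K/\ell$. The expected number of their vertices $z$ with $u_z\ge A$ is at most $Ke^{-c\sqrt A}+K\log^{-6}n$.
\end{lem}

\begin{proof}
Given such a subtour $S$, choose $y\in Q_0$; for the second assertion we are also given $z$, and choose $y$ with $y_z\ge A$. Choose any of the $\ell$ edges $ab$ of $S$, named so that $y_b\ge y_a$. Then $y_b\ge|y_a|$. By tameness there are $n/2$ $1$-edges $dd'$ avoiding $S$ and $W_0$ with $|y_d|,|y_{d'}|\le K$.

Lift $d$ and $d'$ by $K+1$, and lift $a$ by an amount uniform on the unit interval starting at $\max(-y_a,0)$. This succeeds with probability at least $c$. Replace $ab,dd'$ by $ad,bd'$ with costs in $[0,1]$. The paths of the reservoir are unchanged, the lifted $y$ lies in the new $Q_0$, and $S$ has become a path of $1$-edges on $\ell$ vertices ending at $b$.

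To reverse this we choose the path, the amount by which $a$ was lifted, and the two deleted costs. Given the path, these range over a set of volume $O((1+y_b)^2)$. In the new graph $y_b\le u_b^*:=\min(\max(u_b,0),\mu)$. By the Mecke formula, the first expectation is at most
\[\frac K{\ell n}\,\EE\sum(1+u^*_b)^2,\]
where the sum is over the at most $2n$ directed paths of $1$-edges on $\ell$ vertices. For the second, each term is multiplied by the number of vertices of the path with $u\ge A$. Both bounds follow from Lemma~\ref{lem:uv}, using Cauchy--Schwarz for each position on the path. The exceptional event there contributes $O(\mu^2\log^{-10}n)$ per term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that $\gamma_2$ is bounded in probability. By \eqref{eq:gamma}, whp the subtours longer than $t$ contribute at most $\La/t$. By (R2), whp the others avoid $W_0$. Moreover, given regular $x$ each of them avoids $W_0$ with probability $1-o(1)$, apart from the negligible event that $G$ is not good. So by Lemma~\ref{lem:short}, the expected number of subtours of length $\ell\le t$ with $x$ regular is $O(1/\ell)$.

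Put $A_\ell=\frac1{10}\log\ell$. Suppose that fewer than half of the vertices of such a subtour have $u\ge A_\ell$. Then at least half have $v\ge-A_\ell$. By Lemma~\ref{lem:uv}, we can apply Lemma~\ref{lem:exit} with density $\alpha/2$, $\eta=A_\ell+A_0$ and $g=\ell^{-1/2}$. The other subtours are bounded by Lemma~\ref{lem:short}. Thus for fixed $\ell_0$, the probability that some subtour of length $\ell\in(\ell_0,t]$ has $\gamma>\ell^{-1/2}$ is at most
\[o(1)+\sum_{\ell>\ell_0}\frac K\ell\Big(e^{-c\sqrt{\log\ell}}+\ell^{-0.4}\Big).\]
The sum tends to zero as $\ell_0\to\infty$. Subtours with $\gamma\le\ell^{-1/2}$ contribute at most $\sum K\ell^{-3/2}=O(1)$ in expectation. Finally, a subtour $S$ of length at most $\ell_0$ has $\gamma(S)\le2\max_{z\in S}u_z$. By Lemma~\ref{lem:short}, both these maxima and the number of such subtours are bounded in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
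Fix three vertices that are not starts of the reservoir. Solve the relaxation and build the reservoir on the other $n-3$ vertices, and take $y$ in the resulting face. Whp $\sum|y_i|\le Kn$.

With probability $\Omega(n^{-3})$ the three vertices span a triangle with costs at most $1$ and no other edge of cost at most $2$, while every edge from them to another vertex $i$ costs at least $1+y_i$. Extend $y$ by the value $1$ on the triangle. By \eqref{eq:record}, the triangle is then a subtour of $x$ with $\gamma\ge1$.

So the number of such triangles has mean $\Omega(1)$. It is at most the number of triangles with costs at most $1$, which has bounded second moment. Hence $\gamma_2\ge1$ with probability $\Omega(1)$.
\end{proof}

\section{Finding an optimal tour}

The algorithm scales the costs by $n$, discards those above $t$, and samples the parallel edges of $G$ up to cost $t$. For tame $G$ the discarded constraints are strict, so the dual solutions are unaffected. It computes $x$, and tries every sequence of at most $2t^{50}$ probes and every set of at most $7t^{50}$ non-tight edges inside the pinned set. It flips these edges and solves the degree equations for the tight edges. There is at most one solution, as each tight component has a unique cycle, which is odd. It returns the cheapest tour found.

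\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We stop if there are more than $n^2$ edges, so the running time is $n^{O(t^{50})}$. We must show that whp the optimal tour $H$ is found.

Prescribe $j$ probes, so that for good $G$ we have $|W|\le w=\La\sqrt{nj}$. Specify $r$ pairs of pinned vertices, each vertex being given as the start of a probe or by its position in the list. The probability that $G$ is good and these pairs carry distinct non-tight edges of total slack at most $\Delta$ is at most
\[(\La\Delta/n)^r/r!.\]
Indeed, switch each $1$-edge $ab$ among them with one of $n/2$ $1$-edges $dd'$ outside $W$, to give $ad,bd'$. This preserves the paths and is at most $4^r$-to-one, so the bound follows from Lemma~\ref{lem:compare}. With $q=t^{50}$, union bounds now show that whp the following hold.
\begin{enumerate}
\item[(a)] After any $j$ probes with $1\le j\le2q$, no $3j$ non-tight edges inside $W$ have total slack at most $\Delta$. Here the bound is $\sum_j(4n)^j(\La w^2\Delta/n)^{3j}=o(1)$.
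\item[(b)] If at most $2t$ probes are followed by $q$ more, then no $q-1$ of the latter starts can be assigned distinct incident non-tight edges inside $W$ of total slack at most $\Delta$. Here the bound is $n^{O(t)}(\La w\Delta/q)^{q-1}=o(1)$, as $w\Delta\le\La t^{48}$.
\end{enumerate}

Let $E$ be the set of edges on which $H$ differs from $x$. Build the reservoir, and probe an exit in $E$ for each small defect, in order of length. By \eqref{eq:slack}, \eqref{eq:value} and Theorem~\ref{thm:main}, the other edges of $E$ have total slack at most $\Delta$ throughout the current face. We now pin all ends of edges of $E$. We assign to each new start its own non-tight edge of $E$, except that one start may be \emph{waiting}.

If no edge of $E$ has exactly one pinned end, choose an unpinned vertex $a$ on an edge of $E$. Reserve a $0$-edge of $E$ at $a$, probe $a^-$, and let $a$ wait. Otherwise some unreserved edge of $E$ has exactly one pinned end, since unpinned vertices have even degree in $E$. Probe its other end, with sign $-$ for a $0$-edge and $+$ for a $1$-edge. The edge remains non-tight, and we assign it to this start.

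When the reserved edge has both ends pinned, $a$ stops waiting. If the edge is non-tight we assign it to $a$. Otherwise it is the last step of a later path. We then attach that path to the front of the path of $a$, and put the combined path in the place of the latter. This gives a valid record with the same tight edges, in which $a$ is no longer a start.

The pinned set grows at each stage, and by (b) we never have $q$ new probes. So we finish with at most $2q$ probes in total, and with all of $E$ inside $W$. By (a), at most $6q$ edges of $E$ other than the chosen exits are non-tight. Hence the algorithm finds $H$.
\end{proof}

\section{Concluding remarks}

We have made no attempt to optimise the exponent in Theorem~\ref{thm:alg}. Heuristically, about $\log n$ ears, each of slack about $\sqrt{(\log n)/n}$, should suffice to build a tour. The count in the last section then suggests that only polynomially many $2$-factors need to be examined. To make this rigorous one would have to remove the factors of $\La$ from the switchings, and handle collisions between paths without a large reservoir. We expect that the possibility raised in~\cite{BF} of a polynomial-time algorithm is realised.

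\begin{conj}
There is a polynomial-time algorithm that whp finds an optimal tour in $K_n$ with independent uniform costs.
\end{conj}

It would also be interesting to find the limiting distribution of $n(\TSP-\TF)$. By Theorem~\ref{thm:main} this is a question about $\gamma_2$, and the proof of Theorem~\ref{thm:upper} shows that only subtours of bounded length matter.

\end{document}
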